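\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Capa}{Cap}

\title[Elementary counterexamples to the weighted Weiss conjectures]{Elementary counterexamples to the discrete and continuous weighted Weiss conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wynn showed that the weighted Weiss conjecture fails for normal operators when $\alpha\in(-1,0)$, in both continuous and discrete time, and for the unilateral shift on $H^2(\D)$ when $\alpha\in(0,1)$. Short, self-contained proofs of these results are given. Each example is explicit, and $\alpha$-admissibility is disproved by computing the output of a single initial state, the constant function $1$. The counterexamples require no theory of capacities, Carleson embeddings, multipliers or $BMOA$.
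\end{abstract}

\maketitle

\section{Introduction}

Let $A$ generate a $C_0$-semigroup $(T(t))_{t\geq0}$ on a Hilbert space $X$, and let $C\in\mathcal{L}(D(A),\C)$. For $x_0\in D(A)$, the system
\[
\dot x(t)=Ax(t),\qquad x(0)=x_0,\qquad y(t)=Cx(t)
\]
has output $y(t)=CT(t)x_0$. Given $\alpha\in(-1,1)$, one calls $C$ \emph{$\alpha$-admissible} for $A$ if, for some $M>0$,
\begin{equation}\label{adm}
\int_0^\infty t^\alpha|CT(t)x_0|^2\,dt\leq M^2\|x_0\|_X^2,\qquad x_0\in D(A).
\end{equation}
This notion is due to Haak and Le Merdy \cite{HL}. It forces the resolvent bound
\begin{equation}\label{res}
\sup_{\re\lambda>0}(\re\lambda)^{\frac{1-\alpha}{2}}\|CR(\lambda,A)\|_{X^*}<\infty,
\end{equation}
and the \emph{continuous weighted Weiss conjecture} asserts the converse. For $\alpha=0$ the converse is true for contraction semigroups \cite{JP}, though not for all semigroups \cite{JZ}. For $\alpha\in(0,1)$ it is true for normal contraction semigroups \cite{W10}.

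In discrete time, $A\in\mathcal{L}(X)$ has spectrum in the closed unit disc $\overline{\D}$, and $C\in X^*$ is called \emph{discrete $\alpha$-admissible} for $A$ if, for some $M>0$,
\begin{equation}\label{dadm}
\sum_{n=0}^\infty(1+n)^\alpha|CA^nx|^2\leq M^2\|x\|_X^2,\qquad x\in X.
\end{equation}
The \emph{discrete weighted Weiss conjecture} asserts that this follows from the necessary condition
\begin{equation}\label{dres}
\sup_{\omega\in\D}(1-|\omega|^2)^{\frac{1-\alpha}{2}}\|C(I-\bar\omega A)^{-1}\|_{X^*}<\infty.
\end{equation}
It holds for contractions when $\alpha=0$ \cite{Harper} and for normal contractions when $\alpha\in(0,1)$ \cite{W10}. Positive results for shifts on weighted spaces can be found in \cite{JRW}.

Wynn \cite[Theorems 2.7, 3.2 and 3.8]{W09} proved that both conjectures fail for bounded normal operators when $\alpha\in(-1,0)$. He also proved that, when $\alpha\in(0,1)$, the discrete conjecture fails for the unilateral shift, although for this operator \eqref{dres} does imply discrete $\beta$-admissibility for all $\beta\in[0,\alpha)$. His continuous example rests on Riesz capacities and a Paley--Wiener theorem for Dirichlet spaces, and his discrete normal example on a measure from \cite{ARS02}. The shift is treated through multipliers, $BMOA$, generalised Hankel operators \cite{Peller} and the spaces $F(p,q,s)$ of \cite{Zhao}. The purpose of this paper is to obtain all of these results by direct calculation.

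The closest earlier simplification is that of El-Fallah, Kellay, Mashreghi and Ransford \cite{EKMR}, who reproved and extended results of Wynn on one-box conditions for the classical Dirichlet space. Like Stegenga \cite[\S4]{Stegenga} and Wynn \cite[Theorem 2.3]{W09}, they stack copies of a boundary measure at heights tending to zero, and they conclude by means of Stegenga's capacitary characterisation of Carleson measures. The stacking idea is borrowed here, together with the Cantor measure estimate and the use of distribution functions in \cite{EKMR}. The difference is that the heights are distributed so as to make the \emph{energy} of the measure infinite. Since the weighted norm of one particular output dominates this energy, no embedding theorem is needed. The Fourier formula for energy is classical \cite{Mattila}, and passing to the real part of a kernel is a device of Arcozzi, Rochberg and Sawyer \cite[Lemma 24]{ARS08}. For the shift we use a gap series, the standard means of separating Bloch-type spaces from $BMOA$-type spaces, but its properties are checked without reference to those spaces.

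The continuous counterexample is given in \S\ref{sec:cts}. In \S\ref{sec:dis} the same measure is used in discrete time, and then the shift is treated. Wynn states his two theorems on normal operators for every measure with certain properties. These general forms are recovered as well, after Theorems \ref{thm:cts} and \ref{thm:normal}; the counterexamples do not depend on them.

\section{A counterexample to the continuous weighted Weiss conjecture}\label{sec:cts}

Fix $\alpha\in(-1,0)$ and put $s:=1+\alpha\in(0,1)$. Let $\mu$ be a finite positive measure carried by a bounded subset of $\Pi_+:=\{z:\im z>0\}$. On $X:=L^2(\Pi_+,\mu)$ set
\[
(Af)(z):=izf(z),\qquad Cf:=\int f\,d\mu .
\]
Then $C\in X^*$, and $A$ is bounded and normal and generates the contraction semigroup $(T(t)f)(z)=e^{izt}f(z)$. The constant function $\one$ belongs to $D(A)=X$. For an interval $I\subset\R$ write $R(I):=\{x+iy:x\in I,\ 0<y<|I|/2\}$.

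\begin{lemma}\label{lem:box}
If $\mu(R(I))\leq c|I|^s$ for all intervals $I$, then \eqref{res} holds.
\end{lemma}

\begin{proof}
The set $\{z\in\Pi_+:|\lambda-iz|<r\}$ is empty for $r\leq\re\lambda$, and it always lies in $R(I)$ with $I=(\im\lambda-r,\im\lambda+r)$. Therefore
\begin{align*}
\|CR(\lambda,A)\|_{X^*}^2=\int\frac{d\mu(z)}{|\lambda-iz|^2}
&=\int_0^\infty\mu\{|\lambda-iz|<r\}\,\frac{2\,dr}{r^3}\\
&\leq 2^{1+s}c\int_{\re\lambda}^\infty r^{s-3}\,dr
=\frac{2^{1+s}c}{1-\alpha}(\re\lambda)^{\alpha-1}.\qedhere
\end{align*}
\end{proof}

The obstruction to admissibility will be the energy
\[
\mathcal{E}(\mu):=\iint\frac{d\mu(z)\,d\mu(w)}{|z-\bar w|^{s}}.
\]
For $p\in(0,1)$ put $\kappa_p:=\cos(\pi p/2)>0$. If $\re\zeta>0$ then $|\arg\zeta|<\pi/2$, and
\begin{equation}\label{gamma}
\int_0^\infty t^{p-1}e^{-\zeta t}\,dt=\Gamma(p)\zeta^{-p},\qquad \re\zeta^{-p}\geq\kappa_p|\zeta|^{-p}.
\end{equation}

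\begin{proposition}\label{prop:energy}
The output of the initial state $\one$ satisfies
\[
\int_0^\infty t^\alpha|CT(t)\one|^2\,dt\geq\kappa_s\Gamma(s)\,\mathcal{E}(\mu).
\]
\end{proposition}

\begin{proof}
Let $\delta>0$, and for $z,w\in\Pi_+$ put $\zeta:=\delta-i(z-\bar w)$, so that $\re\zeta>\delta$. Since $CT(t)\one=\int e^{izt}\,d\mu(z)$,
\begin{equation}\label{square}
e^{-\delta t}|CT(t)\one|^2=\iint e^{-\zeta t}\,d\mu(z)\,d\mu(w).
\end{equation}
Multiply by $t^\alpha=t^{s-1}$, integrate and take real parts. Fubini's theorem and \eqref{gamma} give
\[
\int_0^\infty t^\alpha|CT(t)\one|^2\,dt\geq\Gamma(s)\iint\re\zeta^{-s}\,d\mu\,d\mu\geq\kappa_s\Gamma(s)\iint|\zeta|^{-s}\,d\mu\,d\mu .
\]
As $\delta\downarrow0$, the last integral increases to $\mathcal{E}(\mu)$.
\end{proof}

\subsubsection*{A measure of infinite energy}

Put $\rho:=2^{-1/s}<1/2$. Let $\nu$ be the Cantor measure of ratio $\rho$, that is, the distribution of $(1-\rho)\sum_{k\geq0}\varepsilon_k\rho^k$, where the $\varepsilon_k$ are independent and uniform on $\{0,1\}$. For each $n\geq0$, $\nu$ is carried by $2^n$ disjoint closed subintervals of $[0,1]$, the intervals of generation $n$. Each has length $\rho^n$ and mass $2^{-n}=\rho^{ns}$. Let $\sigma$ be the probability measure on $(0,1/e]$ with
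\[
\sigma((0,r])=(\log(1/r))^{-1/2},\qquad 0<r\leq1/e.
\]

\begin{theorem}\label{thm:measure}
The probability measure $d\mu(x+iy):=d\nu(x)\,d\sigma(y)$ on $\Pi_+$ has the following properties:
\begin{itemize}
\item[(i)] $\mu(R(I))\leq\nu(I)\leq4|I|^s$ for every interval $I\subset\R$;
\item[(ii)] $\mathcal{E}(\mu)=\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
Given $0<r\leq1$, choose $n\geq0$ with $\rho^{n+1}<r\leq\rho^n$.

(i) An interval $I$ of length $r$ meets at most two intervals of generation $n$, so $\nu(I)\leq2\rho^{ns}\leq4r^s$. For $|I|>1$ the bound is trivial.

(ii) Let $r\leq 1/e$, and choose $z=x+iy$ and $w=x'+iy'$ independently according to $\mu$. With probability $2^{-n-1}\geq r^s/2$, the points $x$ and $x'$ lie in the same interval of generation $n+1$. Independently, with probability $1/\log(1/r)$, both $y$ and $y'$ are at most $r$. When both events occur, $|z-\bar w|\leq3r$. Hence
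\[
\mathcal{E}(\mu)=\frac{s}{3^s}\int_0^\infty(\mu\times\mu)\{|z-\bar w|\leq3r\}\,\frac{dr}{r^{1+s}}
\geq\frac{s}{2\cdot3^s}\int_0^{1/e}\frac{dr}{r\log(1/r)}=\infty.\qedhere
\]
\end{proof}

\subsubsection*{The counterexample}

\begin{theorem}\label{thm:cts}
Let $\alpha\in(-1,0)$ and let $\mu$ be the measure of Theorem \ref{thm:measure}. Then the bounded normal operator $A$ and the functional $C$ satisfy \eqref{res}, but $C$ is not $\alpha$-admissible for $A$.
\end{theorem}

\begin{proof}
Theorem \ref{thm:measure}(i) and Lemma \ref{lem:box} give \eqref{res}. By Theorem \ref{thm:measure}(ii) and Proposition \ref{prop:energy}, the left side of \eqref{adm} is infinite for $x_0=\one$.
\end{proof}

\subsubsection*{Comparison with the capacitary formulation}

Put $\gamma:=-\alpha/2$ and $p:=1-\gamma$. For an open set $O\subset\R$, let $R(O)$ be the union of the sets $R(I)$ over the components $I$ of $O$, and let
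\[
\Capa_\gamma(O):=\inf\{\|g\|_{L^2(\R)}^2: g\geq0,\ |\cdot|^{-p}*g\geq1\text{ on }O\}.
\]
Theorem 2.7 of \cite{W09} draws the conclusion of Theorem \ref{thm:cts} for measures that satisfy the hypothesis of Lemma \ref{lem:box} but obey no estimate
\begin{equation}\label{cap}
\mu(R(O))\leq c\,\Capa_\gamma(O),\qquad O\subset\R\text{ open}.
\end{equation}
That statement follows from Lemma \ref{lem:box} and the next proposition, whose proof again uses only one output at a time.

\begin{proposition}\label{prop:cap}
Let $\mu$ be any finite positive measure carried by a bounded subset of $\Pi_+$. If $C$ is $\alpha$-admissible for $A$, then \eqref{cap} holds for some $c$.
\end{proposition}

\begin{proof}
There is a constant $c_1$ such that
\[
\frac1y\int_{x-y}^{x+y}|v-u|^{-p}\,dv\leq c_1|z-u|^{-p},\qquad z=x+iy\in\Pi_+,\ u\in\R.
\]
Indeed, translation and scaling reduce this to $z=i$, where the left side is bounded and is $O(|u|^{-p})$. Let $g$ be as in the definition of $\Capa_\gamma(O)$. If $z\in R(O)$, then $O$ contains one half of $[x-y,x+y]$, so $c_1\int g(u)|z-u|^{-p}\,du\geq1$.

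Let $E:=R(O)\cap\{\im z>\delta\}$ with $\delta>0$, and put $\varphi(t):=t^{\alpha/2}CT(t)\one_E$ for $t>0$. Then $\varphi$ is integrable, and $\|\varphi\|_2^2\leq M^2\mu(E)$ by \eqref{adm}. By \eqref{gamma}, its Fourier transform is $\hat\varphi(u)=\Gamma(p)\int_E(-i(z-u))^{-p}\,d\mu(z)$. The inequality in \eqref{gamma} and Plancherel's theorem now give
\[
\frac{\kappa_p\Gamma(p)}{c_1}\,\mu(E)\leq\int_\R g\,\re\hat\varphi\,du\leq\sqrt{2\pi}\,M\|g\|_2\,\mu(E)^{1/2}.
\]
Thus $\mu(E)\leq c\|g\|_2^2$. Let $\delta\downarrow0$ and take the infimum over $g$.
\end{proof}

The measure of Theorem \ref{thm:measure} is itself of this kind. To see this, let $O_k$ be the open $\rho^k$-neighbourhood of $\operatorname{supp}\nu$, so that $|O_k|\leq3(2\rho)^k=3\rho^{2\gamma k}$, and put $g_k:=\rho^{-\gamma k}\one_{O_k}$. Every point of $O_k$ is an endpoint of a subinterval of $O_k$ of length $\rho^k$, so $|\cdot|^{-p}*g_k\geq1$ on $O_k$. Also $\langle g_j,g_k\rangle\leq3\rho^{\gamma|j-k|}$. Testing with $(g_1+\dots+g_n)/n$ gives $\Capa_\gamma(O_n)=O(1/n)$, whereas $\mu(R(O_n))\geq\sigma((0,\rho^n))=(n\log(1/\rho))^{-1/2}$ for $n\geq2$.

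\section{Counterexamples to the discrete weighted Weiss conjecture}\label{sec:dis}

\subsection*{The case $\alpha\in(-1,0)$}

Again let $s:=1+\alpha$. For a finite positive measure $\eta$ on $\D$, consider on $X:=L^2(\D,\eta)$ the normal contraction $(Af)(z):=zf(z)$ and the functional $Cf:=\int f\,d\eta$. For an arc $I\subset\T$ write $S(I):=\{re^{i\theta}:e^{i\theta}\in I,\ 1-|I|/2\pi\leq r<1\}$.

\begin{lemma}\label{lem:dbox}
If $\eta(S(I))\leq c|I|^s$ for all arcs $I$, then \eqref{dres} holds.
\end{lemma}

\begin{proof}
Write $\omega=|\omega|\xi$ with $\xi\in\T$. For $z\in\D$ we have $|1-\bar\omega z|\geq1-|\omega|$, and hence $|z-\xi|\leq2|1-\bar\omega z|$. So the set $\{z\in\D:|1-\bar\omega z|<r\}$ is empty for $r\leq1-|\omega|$, and it always lies in $S(I)$, where $I$ is centred at $\xi$ and has length $\min(4\pi r,2\pi)$. As in Lemma \ref{lem:box},
\begin{align*}
\|C(I-\bar\omega A)^{-1}\|_{X^*}^2=\int\frac{d\eta(z)}{|1-\bar\omega z|^2}
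&\leq2c(4\pi)^s\int_{1-|\omega|}^\infty r^{s-3}\,dr\\
&=\frac{2c(4\pi)^s}{1-\alpha}(1-|\omega|)^{\alpha-1}.\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{thm:normal}
Let $\alpha\in(-1,0)$, and let $\eta$ be the image under $z\mapsto e^{iz}$ of the measure $\mu$ of Theorem \ref{thm:measure}. Then the normal contraction $A$ and the functional $C$ satisfy \eqref{dres}, but $C$ is not discrete $\alpha$-admissible for $A$.
\end{theorem}

\begin{proof}
For an arc $I$, the set $\{x\in[0,1]:e^{ix}\in I\}$ consists of at most two intervals, each of length at most $|I|$. Hence $\eta(S(I))\leq8|I|^s$ by Theorem \ref{thm:measure}(i), and Lemma \ref{lem:dbox} gives \eqref{dres}.

For $|u|<1$ we have $(1-u)^{-s}=\sum_{n\geq0}a_nu^n$, where, by Bernoulli's inequality,
\[
0<a_n=\prod_{k=1}^n\Big(1+\frac{\alpha}{k}\Big)\leq\prod_{k=1}^n\Big(1+\frac1k\Big)^\alpha=(1+n)^\alpha.
\]
Since $CA^n\one=\int e^{izn}\,d\mu(z)$, we may use \eqref{square} at $t=n$, again with $\zeta=\delta-i(z-\bar w)$. Multiplying by $a_n$ and summing gives
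\[
\sum_{n=0}^\infty(1+n)^\alpha|CA^n\one|^2\geq\iint\re(1-e^{-\zeta})^{-s}\,d\mu\,d\mu\geq\kappa_s\iint|\zeta|^{-s}\,d\mu\,d\mu,
\]
because $\re(1-e^{-\zeta})>0$ and $|1-e^{-\zeta}|\leq|\zeta|$. As $\delta\downarrow0$, the last integral increases to $\mathcal{E}(\mu)=\infty$.
\end{proof}

Theorem 3.2 of \cite{W09} draws the same conclusion for every $\eta$ that satisfies the hypothesis of Lemma \ref{lem:dbox} and for which $L^2(\eta)$ does not continuously contain the space of analytic functions $f=\sum f_nz^n$ with norm $\|f\|_{-\alpha}^2:=\sum(1+n)^{-\alpha}|f_n|^2$. This follows from Lemma \ref{lem:dbox} by the duality argument used there. If \eqref{dadm} held, every polynomial $f$ would satisfy
\[
\|f\|_{L^2(\eta)}^2=\sum_nf_n\,CA^n\bar f\leq M\|f\|_{-\alpha}\|f\|_{L^2(\eta)},
\]
and Fatou's lemma would give the embedding. The measure of Theorem \ref{thm:normal} is of this kind, since $\sum(1+n)^\alpha|CA^n\one|^2=\infty$ says that $f\mapsto\int f\,d\eta$ is unbounded on polynomials in the norm $\|\cdot\|_{-\alpha}$.

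\subsection*{The case $\alpha\in(0,1)$}

Let $(Sf)(z):=zf(z)$ be the unilateral shift on $H^2=H^2(\D)$, and denote the Taylor coefficients of $f\in H^2$ by $f_n$. For $A=S$, condition \eqref{dres} says that there is a constant $K$ with
\begin{equation}\label{sres}
\|C(I-\omega S)^{-1}\|\leq K(1-|\omega|^2)^{-\frac{1-\alpha}{2}},\qquad\omega\in\D.
\end{equation}
The counterexample is part (ii) below. Part (i), which is independent of it, rests on the reproducing formula of the Bergman space written in polar coordinates, a familiar tool for Hankel operators.

\begin{theorem}\label{thm:shift}
Let $\alpha\in(0,1)$.
\begin{itemize}
\item[(i)] If $C\in(H^2)^*$ satisfies \eqref{sres} and $0\leq\beta<\alpha$, then $C$ is discrete $\beta$-admissible for $S$, with constant $M=4K/(\alpha-\beta)$.
\item[(ii)] The bounded functional $Cf:=\sum_{k\geq0}2^{-k\alpha/2}f_{2^k-1}$ satisfies \eqref{sres} but is not discrete $\alpha$-admissible for $S$.
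\end{itemize}
\end{theorem}

\begin{proof}
(i) Put $b_n:=C(z^n)$ and
\[
h(\omega):=C(I-\omega S)^{-2}\one=\sum_{n=0}^\infty(n+1)b_n\omega^n.
\]
Since $\|(I-\omega S)^{-1}\one\|=(1-|\omega|^2)^{-1/2}$, \eqref{sres} gives $|h(\omega)|\leq K(1-|\omega|)^{\alpha/2-1}$. By Fatou's lemma it is enough to consider polynomials $f$. For $0<r<1$ and $n\geq0$, the $n$th Fourier coefficient of $\theta\mapsto h(re^{i\theta})f(re^{-i\theta})$ is
\[
u_n(r)=\sum_{j\geq0}(n+j+1)b_{n+j}f_j\,r^{n+2j}.
\]
Bessel's inequality and termwise integration give, respectively,
\[
\Big(\sum_{n\geq0}|u_n(r)|^2\Big)^{1/2}\leq K(1-r)^{\alpha/2-1}\|f\|,\qquad
2\int_0^1r^{n+1}u_n(r)\,dr=\sum_{j\geq0}b_{n+j}f_j=CS^nf.
\]
As $(1+n)r^n\leq(1-r)^{-1}$, we have $(1+n)^{\beta/2}r^{n+1}\leq(1-r)^{-\beta/2}$. By Minkowski's inequality,
\[
\Big(\sum_{n\geq0}(1+n)^\beta|CS^nf|^2\Big)^{1/2}\leq2K\|f\|\int_0^1(1-r)^{\frac{\alpha-\beta}{2}-1}\,dr=\frac{4K}{\alpha-\beta}\|f\|.
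\]

(ii) If $n=2^k-1$ then $(1+n)^\alpha|CS^n\one|^2=1$, so the sum in \eqref{dadm} diverges for $x=\one$.

To prove \eqref{sres}, put $L:=(1-|\omega|^2)^{-1}$. The coefficient of $z^{N-1}$ in $(I-\omega S)^{-1}f$ is $\sum_{j<N}\omega^jf_{N-1-j}$, and by the Cauchy--Schwarz inequality its modulus is at most $\min(N,L)^{1/2}\|f\|$. Taking $N=2^k$ and summing two geometric series,
\[
\|C(I-\omega S)^{-1}\|\leq\sum_{2^k\leq L}2^{k(1-\alpha)/2}+L^{1/2}\sum_{2^k>L}2^{-k\alpha/2}\leq KL^{\frac{1-\alpha}{2}},
\]
where $K=(1-2^{-(1-\alpha)/2})^{-1}+(1-2^{-\alpha/2})^{-1}$.
\end{proof}

\end{document}
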